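\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Induced forests in planar graphs beyond the two-fifths bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Albertson--Berman problem} asks for the largest constant $\rho$ such that every planar graph on $n$ vertices has an induced forest on at least $\rho n$ vertices. Borodin's acyclic $5$-coloring theorem [Discrete Mathematics, 1979] gives $\rho\ge \frac25$, and it is a long-standing open problem whether this bound can be improved.

We show that it can: every planar graph on $n$ vertices has an induced forest on more than $\frac{25}{62}n=(\frac25+\frac1{310})n$ vertices. The proof does not use acyclic colorings. Like Bi and Bradshaw in flexible list coloring, we use reducible subgraphs of unbounded order, which we build from the monochromatic components of a $2$-coloring.
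\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Induced forests in planar graphs}
All graphs in this paper are finite and simple. For a graph $G$, let $a(G)$ be the largest number of vertices in an induced forest of $G$. A \emph{feedback vertex set} is a set of vertices meeting every cycle, so the smallest one has size $|V(G)|-a(G)$.

Let $\rho$ be the infimum of $a(G)/|V(G)|$ over all nonempty planar graphs $G$. The graph $K_4$ shows that $\rho\le\frac12$, and the study of $\rho$ goes back to the 1979 conjecture of Albertson and Berman \cite{AB} that equality holds. Our concern is the lower bound. Borodin \cite{Bor} proved that every planar graph has a proper $5$-coloring in which any two color classes induce a forest. Taking the two largest classes gives $\rho\ge\frac25$.

Better ratios are known for several subclasses: $\frac23$ for outerplanar graphs \cite{Hos}, $\frac59$ for triangle-free planar graphs \cite{Le}, $\frac47$ for bipartite planar graphs \cite{WXY}, and $\frac23$ for planar graphs of girth at least $5$ \cite{KL,SX}. For general planar graphs, however, Borodin's bound has to our knowledge never been improved; see, for example, the discussions in \cite{BKKP,KL}. This leaves the following question.

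\begin{question}\label{q:main}
Is there a constant $\varepsilon>0$ such that every planar graph $G$ satisfies $a(G)\ge(\frac25+\varepsilon)|V(G)|$?
\end{question}

\subsection{Background: Two-colorings and reducible subgraphs}
Stein \cite{Ste} showed that the vertices of a plane triangulation can be split into two induced forests exactly when the dual graph is Hamiltonian. Hence a $2$-coloring of a planar graph cannot always avoid monochromatic cycles. Kaiser and \v{S}krekovski proved that it can avoid the shortest ones.

\begin{theorem}[\cite{KS}]\label{thm:KS}
The vertices of every planar graph can be colored with two colors so that no cycle of length $3$ or $4$ is monochromatic.
\end{theorem}

The remaining cycles can be destroyed using a theorem of Kelly and Liu (see also Shi and Xu \cite{SX}).

\begin{theorem}[\cite{KL}]\label{thm:KL}
Every connected planar graph of girth at least $5$ with $n$ vertices and $m$ edges has a feedback vertex set of size at most $(2m-n+2)/7$.
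\end{theorem}

Together, these theorems recover the ratio $\frac25$. In a triangulation on $n$ vertices, a coloring from Theorem \ref{thm:KS} has exactly $n-2$ monochromatic edges. By Theorem \ref{thm:KL} and Euler's formula, a monochromatic component with $m$ edges has a feedback vertex set of size at most $m/5$. We thus obtain two induced forests whose orders add up to at least $\frac45n$. The bound $m/5$ is attained by the $5$-cycle, so we must also use the edges between components, and the components may be arbitrarily large.

Our strategy resembles that of Bi and Bradshaw \cite{BB}, who proved that graphs of maximum average degree less than $3$ are flexibly $3$-choosable. Their key idea is that a reducible subgraph may have any order, provided that the constant in its reduction does not depend on that order. This lets them treat whole blocks as single pieces and handle long \emph{conductive} paths, whose internal vertices are neutral in the discharging. We borrow their terminology, although we need none of their statements.

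\subsection{Our results}
We answer Question \ref{q:main} affirmatively.

\begin{theorem}\label{thm:main}
Every planar graph $G$ on $n\ge1$ vertices satisfies
\[
a(G)\ge\frac{25n+22}{62}.
\]
Equivalently, $G$ has a feedback vertex set of size at most $(37n-22)/62$.
\end{theorem}

In particular, $\rho\ge\frac{25}{62}>0.403$. We do not determine $\rho$.

Our reducible subgraphs are entire monochromatic components. Each one lends a vertex to the forest of the other color, and the net gain is at least a constant, however large the components involved are. The components that are $5$-cycles are neutral in the count above, and chains of them play the role of conductive paths.

Section \ref{sec:framework} defines the reductions and shows that they can be performed simultaneously. Section \ref{sec:tools} gives two kinds of reducible subgraphs and computes their gain. Section \ref{sec:proof} proves Theorem \ref{thm:main} by discharging. Apart from elementary facts about plane graphs, the proof relies only on Theorems \ref{thm:KS} and \ref{thm:KL}.

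\section{A reducible subgraph framework for induced forests}\label{sec:framework}

For a graph $H$, let $k(H)$ be the number of vertices that lie on a cycle of $H$. Let $r(H)$ be the cycle rank of $H$, that is, $|E(H)|-|V(H)|$ plus the number of components. A plane graph $H$ has $r(H)+1$ faces. We define the \emph{cost} of $H$ to be
\[
c(H)=\min\left\{r(H),\ \frac{k(H)+2r(H)}7\right\}.
\]

\begin{lemma}\label{lem:cost}
A planar graph $H$ with no cycle of length less than $5$ has a feedback vertex set of size at most $c(H)$.
\end{lemma}
\begin{proof}
Deleting a vertex of a cycle lowers the cycle rank, which gives the bound $r(H)$. Deleting the vertices that lie on no cycle changes neither the cycles nor the cycle rank. Each remaining component, with $n$ vertices, $m$ edges and cycle rank $r$, satisfies $2m-n+2=n+2r$. Summing the bounds from Theorem \ref{thm:KL} gives $(k(H)+2r(H))/7$.
\end{proof}

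Throughout this section and the next, $G$ is a plane triangulation on $n\ge4$ vertices, colored red and blue with no monochromatic cycle of length $3$ or $4$. A \emph{region} is a component of the subgraph induced by one color class, viewed as a plane graph. Two regions are \emph{adjacent} if an edge of $G$ joins them, in which case they have different colors.

By a \emph{triangle} we always mean a face of $G$. Every triangle has exactly one monochromatic edge, called its \emph{base}, and its third vertex is its \emph{apex}. The \emph{length} of a face of a region is the number of edges in its boundary walk, with bridges counted twice.

\begin{lemma}\label{lem:tree}
The following hold.
\begin{enumerate}
\item Each face $f$ of a region $R$ contains exactly one region $R'$ adjacent to $R$. The number of triangles with base in $R$ and apex in $R'$ is the length of $f$.
\item Under adjacency, the regions form a tree in which $R$ has degree $r(R)+1$. In particular, $\sum_R(r(R)-1)=-2$.
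\end{enumerate}
\end{lemma}
\begin{proof}
Every angle of $f$ contains an edge of $G$ leaving $R$. At a vertex of degree at most $1$ in $R$, this holds because $G$ has minimum degree at least $3$. At any other vertex, an empty angle would belong to a monochromatic triangle.

List the edges leaving $R$ into $f$ in their cyclic order along the boundary walk of $f$. If two consecutive edges lie in the same angle, then their ends outside $R$ are adjacent. Otherwise, they are separated by one edge of the walk, and both end at the apex of the triangle on that side of the edge. Hence the neighbors of $R$ in $f$ induce a nonempty connected monochromatic graph, and so they lie in one region $R'$. Each edge of the walk gives one triangle with base in $R$ and apex in $R'$. This proves (1).

The adjacency graph of the regions is connected, and by (1), $R$ has $r(R)+1$ neighbors in it. These neighbors lie in distinct faces of $R$, so every path of $G$ between two of them meets $R$. Thus the adjacency graph has no cycle. Finally, the values $\deg-2$ in a tree sum to $-2$.
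\end{proof}

A vertex is \emph{cyclic} if it lies on a cycle of its region. It is \emph{free} if it is cyclic and is not a cut vertex of its region.

\begin{lemma}\label{lem:free}
Let $v$ be a free vertex of a region $R$, and let $R'$ be adjacent to $R$. If exactly $t$ triangles have apex $v$ and base in $R'$, then $v$ has at most $t+1$ neighbors in $R'$.
\end{lemma}
\begin{proof}
Since $v$ is not a cut vertex of $R$, distinct angles of $R$ at $v$ belong to distinct faces of $R$. By Lemma \ref{lem:tree}, the edges from $v$ to $R'$, if there are any, are therefore exactly the edges inside one angle. Any two consecutive ones bound a triangle with apex $v$ and base in $R'$.
\end{proof}

\begin{definition}
A region $R$ is \emph{reducible} if it has a free vertex $v$ such that the bases of the triangles with apex $v$ lie in distinct regions, and each of these bases has a cyclic end. We call $v$ a \emph{reduction vertex}. For each of these bases we fix one cyclic end, and we say that $v$ \emph{marks} it.
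\end{definition}

The definition places no bound on the order of $R$ or of its neighbors. The next lemma shows that reductions at different regions are compatible.

\begin{lemma}\label{lem:glue}
Let $\mathcal R$ be a family of reducible regions, with one reduction vertex chosen in each. For every region $R$ of $G$, let $Z_R$ be a feedback vertex set of $R$ containing all vertices of $R$ that are marked by chosen vertices. Then
\[
2a(G)\ge n+|\mathcal R|-\sum_R|Z_R|.
\]
\end{lemma}
\begin{proof}
Let $F$ consist of the blue vertices that lie in no set $Z_R$, together with the chosen red vertices. We claim that $G[F]$ is a forest.

A cycle of $G[F]$ cannot be entirely blue, so it passes through the chosen vertex $v$ of some red region $R$. By Lemma \ref{lem:free}, and because $F$ omits the vertices marked by $v$, each blue region contains at most one neighbor of $v$ in $F$. The two neighbors of $v$ on the cycle thus lie in different regions, and hence in different faces of $R$. The rest of the cycle must then meet $R$. This is impossible, as $v$ is the only vertex of $R$ in $F$.

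Exchanging the colors gives a second set $F'$ inducing a forest. The two sets may overlap, but $|F|+|F'|=n+|\mathcal R|-\sum_R|Z_R|$.
\end{proof}

\section{Tools for finding reducible subgraphs}\label{sec:tools}

A marked vertex must be deleted, but its deletion also helps to destroy the cycles of its region. We first show that each mark raises the bound of Lemma \ref{lem:cost} by at most $\frac57$, independently of the order of the region.

\begin{lemma}\label{lem:marks}
Let $f_1,\dots,f_j$ be distinct faces of a region $R$, and for each $i$, let $y_i$ be a cyclic vertex of $R$ incident with $f_i$. Then $R$ has a feedback vertex set of size at most $c(R)+\frac57j$ that contains $y_1,\dots,y_j$.
\end{lemma}
\begin{proof}
Let $Y=\{y_1,\dots,y_j\}$, so that $|Y|\le j$. Group the faces of $R$ according to the face of $R-Y$ that contains them. A cyclic vertex is incident with at least two faces of $R$, so each $f_i$ lies in a group of size at least $2$. The number of faces therefore drops by at least $j/2$, and $r(R-Y)\le r(R)-j/2$. Also, $k(R-Y)\le k(R)-|Y|$.

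By Lemma \ref{lem:cost}, $Y$ extends to a feedback vertex set of $R$ of size at most $|Y|+c(R-Y)$. This quantity is at most $r(R)+j/2$, and it is also at most
\[
|Y|+\frac{k(R)-|Y|+2r(R)-j}{7}\le\frac{k(R)+2r(R)}7+\frac{5j}7.\qedhere
\]
\end{proof}

We now describe our two kinds of reducible regions. Give a triangle \emph{weight} $1$ if its base has a cyclic end, and weight $2$ otherwise. Let $w(v)$ be the total weight of the triangles with apex $v$, and let $w(R)=\sum_{v\in V(R)}w(v)$. A region is \emph{light} if it has a free vertex $v$ with $w(v)=1$. Such a vertex is a reduction vertex that marks exactly one vertex, so light regions are reducible.

A \emph{pentagon} is a region that is a $5$-cycle. By Lemma \ref{lem:tree}, a pentagon is adjacent to exactly two regions. A pentagon is \emph{conductive} if it is not light and both of its neighbors are pentagons.

\begin{lemma}\label{lem:conductive}
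Every conductive pentagon is reducible.
\end{lemma}
\begin{proof}
Let $R$ be a conductive pentagon with neighbors $R_1$ and $R_2$. All vertices of these three regions are free. For each $i$, exactly five triangles have base in $R_i$ and apex in $R$, so at most two vertices of $R$ are the apex of more than one of them. This excludes at most four vertices of $R$, and any remaining vertex is a reduction vertex.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\mathcal L$ be the set of light regions, and let $\mathcal C$ be the set of conductive pentagons. Then
\[
2a(G)\ge n-\sum_Rc(R)+\frac27|\mathcal L|+\frac17|\mathcal C|.
\]
\end{lemma}
\begin{proof}
A conductive pentagon shares a neighbor with at most two other regions. Hence there is a family $\mathcal D\subseteq\mathcal C$ with $|\mathcal D|\ge|\mathcal C|/3$ in which no two members share a neighbor. Choose a reduction vertex in each member of $\mathcal D$, and a free vertex $v$ with $w(v)=1$ in each member of $\mathcal L$.

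For a region $R$, let $j_R$ be the number of light regions whose chosen vertex marks a vertex of $R$. Then $\sum_Rj_R=|\mathcal L|$. The $j_R$ light regions lie in distinct faces of $R$, and each marked vertex is incident with the corresponding face. If $R$ has no neighbor in $\mathcal D$, then Lemma \ref{lem:marks} gives a feedback vertex set $Z_R$ that contains the marked vertices of $R$ and satisfies $|Z_R|\le c(R)+\frac57j_R$.

There are $2|\mathcal D|$ remaining regions $R$. Each is a pentagon with exactly one neighbor in $\mathcal D$, so $c(R)=1$, $j_R\le1$, and $R$ has at most $j_R+1$ marked vertices. Let $Z_R$ consist of these vertices, or of one arbitrary vertex of $R$ if none is marked. Then
\[
|Z_R|\le1+j_R\le c(R)+\frac57j_R+\frac27.
\]
Applying Lemma \ref{lem:glue} to $\mathcal L\cup\mathcal D$, we obtain
\[
2a(G)\ge n+|\mathcal L|+|\mathcal D|-\sum_Rc(R)-\frac57|\mathcal L|-\frac47|\mathcal D|.
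\]
Since $\frac37|\mathcal D|\ge\frac17|\mathcal C|$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem is immediate for $n\le3$. Adding edges does not increase $a(G)$, so we may assume that $G$ is a plane triangulation on $n\ge4$ vertices. Among the colorings given by Theorem \ref{thm:KS}, we fix one with the fewest monochromatic cycles. If there is no monochromatic cycle, then $a(G)\ge n/2\ge(25n+22)/62$. We therefore assume that some region contains a cycle.

\subsection{Structural arguments}
We first show that every free vertex contributes weight to its region.

\begin{lemma}\label{lem:weight}
If a region $R$ has $q$ free vertices, then $w(R)\ge q$. If $R$ is not light, then $w(R)\ge2q$.
\end{lemma}
\begin{proof}
Suppose that a free vertex $v$ has $w(v)=0$. By Lemma \ref{lem:free}, $v$ has at most one neighbor in each region of the other color. Changing the color of $v$ therefore creates no monochromatic cycle. It destroys at least one, because $v$ is cyclic, and this contradicts the choice of the coloring. Thus every free vertex has $w(v)\ge1$, and in a region that is not light, every free vertex has $w(v)\ge2$.
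\end{proof}

Next, we use the block structure of a region to count its free vertices.

\begin{lemma}\label{lem:blocks}
Let $R$ be a region with $r=r(R)\ge1$ and $k=k(R)$. Suppose that $R$ has $q$ free vertices and that its non-cyclic vertices induce a graph with $u$ components. Then there is an integer $x$ such that
\[
0\le x\le2(r-1),\qquad q\ge k-x-u,\qquad k\ge\frac32r+\frac72+\frac74x.
\]
\end{lemma}
\begin{proof}
Let $b+1$ be the number of $2$-connected blocks of $R$, so that $0\le b\le r-1$. Build $R$ from one of these blocks by adding the other blocks one at a time, each attached at a single vertex that is already present. Let $h$ be the number of bridges whose newly added end is cyclic. Each such end is the attachment vertex of a later $2$-connected block, so $h\le b$. Put $x=b+h$. Then $0\le x\le2(r-1)$.

A cyclic vertex that is not free is the attachment vertex of some block. This block is one of the $b$ added $2$-connected blocks, one of the $h$ bridges above, or a bridge with a cyclic attachment vertex and a non-cyclic new end. In the last case, the new end is the first vertex added from its component of non-cyclic vertices, so there are at most $u$ such bridges. Hence $k-q\le x+u$.

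Every face of a $2$-connected block $B$ has length at least $5$. Thus
\[
2(|V(B)|+r(B)-1)=2|E(B)|\ge5(r(B)+1),
\]
which gives $|V(B)|-1\ge\frac32r(B)+\frac52$. Counting the cyclic vertices as they are added, and summing over the $2$-connected blocks $B$, we get
\[
k=1+h+\sum_B(|V(B)|-1)\ge\frac32r+\frac72+\frac52b+h.
\]
Finally, $h\le b$ implies that $\frac52b+h\ge\frac74x$.
\end{proof}

\subsection{Discharging}
Let $t(R)$ be the number of triangles with apex in $R$. Let $\beta(R)=\frac{62}7$ if $R$ is light, $\beta(R)=\frac{31}7$ if $R$ is a conductive pentagon, and $\beta(R)=0$ otherwise. Each region $R$ starts with the charge
\[
4|V(R)|+t(R)+9(r(R)-1)-31c(R)+\beta(R).
\]
There are $2n-4$ triangles, so by Lemma \ref{lem:tree}, the total charge is
\begin{equation}\label{eq:total}
6n-22-31\left(\sum_Rc(R)-\frac27|\mathcal L|-\frac17|\mathcal C|\right).
\end{equation}
Charge moves according to two rules.
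\begin{enumerate}
\item[(R1)] For each triangle of weight $2$, the region containing its base gives $1$ to the region containing its apex.
\item[(R2)] Each region that is neither a pentagon nor a single vertex gives $1$ to each adjacent pentagon.
\end{enumerate}
Note that $t(R)$ and the charge that $R$ receives by (R1) add up to $w(R)$. We show that the final charge $\mu(R)$ of every region $R$ is nonnegative.

\smallskip
\noindent\textbf{Case 1: $R$ is a tree.} Here $r(R)=c(R)=0$, and $R$ has a unique neighbor $R'$. Since some region contains a cycle and the regions form a tree, $R'$ contains a cycle. Every face of $R'$ then has length at least $5$, so $t(R)\ge5$. If $R$ has $p$ vertices, then it starts with at least $4p+5-9=4(p-1)$. It gives $2(p-1)$ by (R1). By (R2), it gives nothing if $p=1$ and at most $1$ otherwise. Hence $\mu(R)\ge0$.

\smallskip
\noindent\textbf{Case 2: $R$ is a pentagon.} Here $c(R)=1$ and $R$ gives nothing, so $\mu(R)$ equals $w(R)-11+\beta(R)$ plus the charge received by (R2). If $R$ is light, then $w(R)\ge5$ by Lemma \ref{lem:weight}, and $\mu(R)\ge-6+\frac{62}7>0$.

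If $R$ is not light, then $w(R)\ge10$, so we are done if $R$ receives charge by (R2). Otherwise, each of its two neighbors is a single vertex or a pentagon, and contributes $0$ or $5$, respectively, to $w(R)$. Both neighbors must then be pentagons. Thus $R$ is conductive, and $\mu(R)=-1+\frac{31}7>0$.

\smallskip
In the remaining cases, $R$ contains a cycle and is not a pentagon. Let $r,k,u,x$ be as in Lemma \ref{lem:blocks}, and write $w=w(R)$ and $\beta=\beta(R)$. Let $p$ be the number of non-cyclic vertices of $R$, and let $s$ be the number of pentagons adjacent to $R$. The non-cyclic vertices induce a forest with $p-u$ edges, so $R$ gives $2(p-u)$ by (R1). Therefore,
\begin{equation}\label{eq:final}
\mu(R)=4k+2p+2u+(w-s)+9(r-1)-31c(R)+\beta.
\end{equation}
The region $R$ has $r+1$ neighbors, and each adjacent pentagon contributes $5$ to $w$. Hence
\begin{equation}\label{eq:s}
w-s\ge w-r-1\qquad\text{and}\qquad w-s\ge\frac45w.
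\end{equation}
By Lemmas \ref{lem:weight} and \ref{lem:blocks}, $w\ge k-x-u$ if $R$ is light, and $w\ge2(k-x-u)$ otherwise.

\smallskip
\noindent\textbf{Case 3: $r=1$ and $R$ is not a pentagon.} Here $x=0$, $k\ge5$, and $c(R)=1$. If $R$ is light, then (\ref{eq:final}) and (\ref{eq:s}) give $\mu(R)\ge\frac{24}5k-31+\frac{62}7>0$. If $R$ is not light, then $\mu(R)$ is an integer, and
\[
\mu(R)\ge\frac{28}5k+2p+\frac25u-31.
\]
The right side is positive when $k\ge6$. When $k=5$, we have $p\ge1$ and $u\ge1$, since $R$ is not a pentagon. The right side is then at least $-\frac35$, so $\mu(R)\ge0$.

\smallskip
In the last two cases, $r\ge2$. Substituting $c(R)\le(k+2r)/7$ into (\ref{eq:final}) gives
\begin{equation}\label{eq:big}
\mu(R)\ge(w-s)+2u-\frac37k+\frac17r-9+\beta.
\end{equation}

\smallskip
\noindent\textbf{Case 4: $r\ge2$ and $R$ is light.} By (\ref{eq:s}), we have $(w-s)+2u\ge\frac45(k-x)$, so
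\[
\mu(R)\ge\frac{13}{35}k-\frac45x+\frac{r-1}7.
\]
Lemma \ref{lem:blocks} gives $k\ge5+\frac32(r-1)+\frac74x\ge5+\frac52x$. As $\frac{13}{35}\cdot\frac52>\frac45$, we conclude that $\mu(R)>0$.

\smallskip
\noindent\textbf{Case 5: $r\ge2$ and $R$ is not light.} By (\ref{eq:s}), we have $(w-s)+2u\ge2(k-x)-r-1$. Together with Lemma \ref{lem:blocks}, this gives
\begin{equation}\label{eq:last}
\mu(R)\ge\frac{11}7k-2x-\frac67r-10\ge\frac32(r-3)+\frac34x.
\end{equation}
We are done if $r\ge3$ or $x\ge2$, so assume that $r=2$ and $x\le1$. The first bound in (\ref{eq:last}) now reads $\mu(R)\ge(11k-82)/7-2x$. If $x=1$, then $k\ge9$ by Lemma \ref{lem:blocks}, and this bound is positive. If $x=0$, then $k\ge7$, and the bound is positive when $k\ge8$.

Finally, suppose that $x=0$ and $k=7$. The second inequality in (\ref{eq:s}) gives
\[
(w-s)+2u\ge\frac85(7-u)+2u\ge\frac{56}5.
\]
The left side is an integer, so it is at least $12$. By (\ref{eq:big}), $\mu(R)\ge12-3+\frac27-9>0$.

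\smallskip
Every region thus ends with nonnegative charge. The rules preserve the total, so the quantity (\ref{eq:total}) is nonnegative. By Lemma \ref{lem:gain},
\[
2a(G)\ge n-\frac{6n-22}{31}=\frac{25n+22}{31},
\]
which proves Theorem \ref{thm:main}.\qed

\section{Conclusion}
The constant $\frac{25}{62}$ is unlikely to be optimal even for this method, since we use at most one reduction vertex in each region. A natural next target is $\frac5{12}$, the ratio obtained by deleting one vertex from each region when all regions are $6$-cycles.

Borodin's theorem also has a weighted consequence that our argument does not improve. A uniformly random pair of color classes is an induced forest containing each vertex with probability $\frac25$. In the terminology of \cite{BKKP}, every planar graph has fractional vertex-arboricity at most $\frac52$. Our proof counts vertices and gives no control over which ones are deleted, so it does not answer the following question.

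\begin{question}
Is there a constant $\varepsilon>0$ such that every planar graph has a probability distribution on its induced forests in which each vertex appears with probability at least $\frac25+\varepsilon$?
\end{question}

\end{document}
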